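\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Id}{\mathbf{1}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ran}{Ran}

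\title[Bloch frames from discontinuous logarithms]{Bloch frames for time-reversal symmetric topological insulators from discontinuous logarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cornean, Monaco and Teufel on Bloch frames in the presence of fermionic time-reversal symmetry. In dimension $1$ a periodic and time-reversal symmetric frame can always be constructed. In dimension $2$ a periodic frame can always be constructed, and it can be made time-reversal symmetric exactly when the Graf--Porta $\Z_2$ index vanishes.

The proof lets the logarithm of the matching matrix jump, and cancels the jumps by rotating finitely many rank-one projectors. The result is an explicit formula for the frame, which requires no perturbation of the spectrum, no genericity argument and no induction on the rank. We also recover the homotopy classification of matching matrices and the equality of the various $\Z_2$ indices.
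\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The occupied states of a crystalline insulator are described by a periodic family of finite-rank projectors $P(\kk)$, labelled by the crystal momentum. To produce exponentially localized Wannier functions one needs a \emph{Bloch frame}, that is, an orthonormal basis of $\Ran P(\kk)$, which is analytic and periodic in $\kk$. Bundle theory shows that time-reversal symmetry (TRS) guarantees the existence of such a frame in low dimension \cite{Panati,MP}. If the time-reversal operator squares to $-\Id$, however, it may be impossible in dimension $2$ to make the frame itself time-reversal symmetric. This is the $\Z_2$ obstruction of quantum spin Hall systems \cite{FK,GP,FMP}.

Cornean, Monaco and Teufel \cite{CMT} gave a constructive treatment of both questions in dimension $d\le2$. Parallel transport reduces them to the contraction of a loop $\alpha(t)$ of unitary \emph{matching matrices}. If $\alpha(t)=\eu^{\iu h(t)}$ with $h$ continuous and periodic, then $\eu^{\iu s h(t)}$ is a contraction. In general there is no such $h$, and the bulk of their proof goes into perturbing $\alpha$ until there is one.

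Our purpose is to show that this work can be avoided. We leave $\alpha$ as it is and take a logarithm which is only piecewise continuous. Each jump is a sum of terms $2\pi nQ$, with $n$ an integer and $Q$ a rank-one projector. The jumps therefore spoil the contraction only by a finite product of loops $s\mapsto\eu^{2\pi\iu snQ}$. If we rotate all the $Q$'s onto a single projector, the exponents add up, and the product disappears when their sum is zero. This is Lemma~\ref{lem:patch}. Over a full period the sum vanishes by TRS, which gives a periodic frame. Over half a period its parity is the Graf--Porta index, and when it is even we get a symmetric frame.

The paper is organized as follows. Section~\ref{sec:main} states the results. Section~\ref{sec:general} sets up the tools, including Lemma~\ref{lem:patch}. The main theorem is proved in Section~\ref{sec:d1} for $d=1$ and in Section~\ref{sec:d2} for $d=2$. Section~\ref{sec:more}, which is not needed for the main theorem, derives the other principal results of \cite{CMT}. The references are given for credit and comparison only: the proofs use nothing beyond linear algebra, linear differential equations and elementary analysis.

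\subsection{Relation to earlier work}

The proof in \cite{CMT}, which builds on \cite{CHN} and was extended to $d=3$ in \cite{CM}, splits the degenerate eigenvalues of $\alpha$ by means of analytic perturbation theory. It then threads a branch cut between the eigenvalue curves, controls that cut by an intersection number, and corrects for the perturbation with a second logarithm. None of these steps appears here. We do keep from \cite{CMT} the reduction to matching matrices, the solution for $d=1$, the formula \eqref{eq:index} and the homotopy \eqref{eq:alphas}. The smoothing argument of Section~\ref{sec:smooth} is standard; see \cite{CHN,FMP}.

The shortest constructive route previously known to us combines two papers. Fiorenza, Monaco and Panati \cite{FMP} reduce the symmetric problem to the contraction of a unitary loop on the boundary of half a unit cell. We also work on half a cell, an idea found already in \cite{FK,MB}. Gontier, Levitt and Siraj-Dine \cite{GLS} contract a piecewise smooth loop in $U(m)$ one column at a time. Each column but the last calls for a new parallel transport and for a vector supplied by Sard's lemma, and the last column needs a separate argument. Lemma~\ref{lem:patch} replaces this recursion by one deterministic formula, valid for every continuous path. Its only hypothesis is the identity which the Graf--Porta index tests modulo $2$, so no intermediate invariant is needed. More recently, Manzoni, Monaco and Peluso \cite{MMP} have obtained symmetric pseudo-periodic bases in all ten symmetry classes, by selecting representatives in the homotopy classes of the matching matrices. We treat only the class considered in \cite{CMT}.

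As a pure existence statement, Lemma~\ref{lem:patch} amounts to the classical isomorphism $\pi_1(U(m))\cong\Z$, which we prove in this form rather than assume. Its ingredients have well-known precedents. Local logarithms differing by spectral projectors underlie the basic gerbe of the unitary group \cite{MS,Gaw}. Summing jumps over a partition is how Phillips defines spectral flow \cite{Phillips}. The loops $\eu^{2\pi\iu sQ}$ appear as generators of fundamental groups in \cite{ASS}, and cancelling two of them by a rotation is a familiar device in $K$-theory. Our contribution is to assemble these into the formula \eqref{eq:beta} and to deduce the whole theorem from it.

\section{Setting and main results}\label{sec:main}

\subsection{The problem}

Let $\Hi$ be a separable Hilbert space.

\begin{assumption}\label{ass:P}
The operators $P(\kk)$, $\kk\in\R^d$, are orthogonal projectors on $\Hi$ of finite rank $m>0$. The map $\kk\mapsto P(\kk)$ is real analytic and $\Z^d$-periodic, and
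\[
P(-\kk)=\theta P(\kk)\theta^{-1}
\]
for an antiunitary operator $\theta$ with $\theta^2=-\Id$.
\end{assumption}

The rank $m$ is then even (Lemma~\ref{lem:Kramers}). We fix an arbitrary unitary skew-symmetric $m\times m$ matrix $\eps$.

\begin{definition}
A \emph{Bloch frame} assigns to each $\kk$ an orthonormal basis $\Xi_1(\kk),\dots,\Xi_m(\kk)$ of $\Ran P(\kk)$. It is \emph{periodic} if it is $\Z^d$-periodic in $\kk$, and \emph{TRS} if
\begin{equation}\label{eq:TRSframe}
\Xi_b(-\kk)=\sum_{a=1}^m[\theta\,\Xi_a(\kk)]\,\eps_{ab},\qquad 1\le b\le m.
\end{equation}
It is \emph{symmetric} if it has both properties.
\end{definition}

The problem is to construct a continuous periodic frame, and a symmetric one whenever that is possible.

\subsection{Main results}

A \emph{TRS loop} is a continuous $1$-periodic map $\alpha\colon\R\to U(m)$ with $\eps\,\alpha(t)=\alpha(-t)^{\mathsf T}\eps$. Each TRS loop has a Graf--Porta index $\I(\alpha)\in\Z_2$ (Definition~\ref{def:GP}). For $d=2$, we denote by $\I$ the index of the loop of matching matrices of $P$ (Section~\ref{sec:transport}).

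The main theorem is \cite[Thm.~2.5]{CMT}, together with its analytic refinement.

\begin{theorem}\label{thm:main}
Let $P$ satisfy Assumption~\ref{ass:P}.
\begin{enumerate}
\item If $d=1$, a continuous symmetric Bloch frame can be constructed.
\item Let $d=2$.
\begin{enumerate}
\item If $\I=0$, a continuous symmetric Bloch frame can be constructed.
\item If a continuous symmetric Bloch frame exists, then $\I=0$.
\end{enumerate}
\item If $d=2$, a continuous periodic Bloch frame can be constructed, whatever the value of $\I$.
\end{enumerate}
In each construction the frame can be made real analytic.
\end{theorem}

The inverse Bloch--Floquet transform turns these analytic frames into exponentially localized Wannier bases, exactly as in \cite[Sec.~2.3]{CMT}. The same tools give the two further results below, which correspond to \cite[Thms.~2.6--2.8]{CMT}.

\begin{theorem}\label{thm:homotopy}
Two TRS loops are homotopic through TRS loops if and only if they have the same index.
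\end{theorem}

\begin{theorem}\label{thm:indices}
For $d=2$, the index $\I$ equals the Fiorenza--Monaco--Panati invariant $\delta$ and the Prodan invariant $\xi$. It is also given by the Fu--Kane formula
\begin{equation}\label{eq:FK}
\I=\frac1{2\pi}\left(\iint_{[0,1]\times[0,1/2]}\F-\oint_{\Gamma_0}\A+\oint_{\Gamma_{1/2}}\A\right)\bmod2 .
\end{equation}
Here $\F=-\iu\Tr(P[\partial_1P,\partial_2P])$, the loop $\Gamma_c=\{k_2=c\}$ is oriented by increasing $k_1$, and $\A=-\iu\sum_a\langle\Xi_a,\partial_1\Xi_a\rangle\,\di k_1$ for any $C^1$ symmetric frame $\Xi$ on $\Gamma_c$.\footnote{The boundary term is printed with the opposite sign in \cite[Thm.~2.8]{CMT}. With these conventions for $\A$ and $\F$, the sign in \eqref{eq:FK} is the one consistent with Stokes' theorem.}
\end{theorem}

\subsection{Notation}

We view an orthonormal basis of $\Ran P(\kk)$ as an isometry $X\colon\C^m\to\Hi$ with $XX^*=P(\kk)$. The antiunitary map $Jx:=\eps^{-1}\overline x$ on $\C^m$ satisfies $J^2=-\Id$. For a linear map $X\colon\C^m\to\Hi$ and an $m\times m$ matrix $g$, set
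\[
X^\sharp:=\theta XJ^{-1},\qquad g^\sharp:=JgJ^{-1}=\eps^{-1}\overline g\,\eps .
\]
These operations are antilinear involutions, and
\[
(Xg)^\sharp=X^\sharp g^\sharp,\qquad (X^*Y)^\sharp=(X^\sharp)^*Y^\sharp,\qquad
(\eu^{\iu h})^\sharp=\eu^{-\iu h^\sharp},\qquad \det g^\sharp=\overline{\det g}.
\]
If $X$ is an orthonormal basis of $\Ran P(\kk)$, then $X^\sharp$ is one of $\Ran P(-\kk)$. The TRS conditions for frames and for loops become
\[
\Xi(\kk)^\sharp=\Xi(-\kk),\qquad \alpha(t)^\sharp=\alpha(-t)^{-1}.
\]

A \emph{logarithm} of a unitary matrix $u$ means a self-adjoint $h$ with $\eu^{\iu h}=u$. We write $\kk=(s,t)$; when $d=1$ the variable $t$ is to be omitted.

\section{Bloch frames: general tools}\label{sec:general}

\subsection{Parallel transport and matching matrices}\label{sec:transport}

Suppose that a continuous symmetric frame $\Xi_0(t)$ for $P(0,t)$ is given. Define $\Psi$ by the linear equation
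\[
\partial_s\Psi=G\,\Psi,\qquad \Psi(0,t)=\Xi_0(t),\qquad G:=[\partial_sP,P].
\]
Then $\Psi$ is continuous, and it is real analytic if $\Xi_0$ is.

\begin{proposition}\label{prop:transport}
The map $\Psi$ is a TRS Bloch frame, periodic in $t$. The \emph{matching matrices} $\alpha(t):=\Psi(0,t)^*\Psi(1,t)$ form a TRS loop, and
\begin{equation}\label{eq:matching}
\Psi(s+1,t)=\Psi(s,t)\,\alpha(t).
\end{equation}
\end{proposition}

\begin{proof}
Since $G^*=-G$, the map $\Psi(\kk)$ is an isometry. Differentiating $P^2=P$ gives $P(\partial_sP)P=0$ and $\partial_sP=[G,P]$. Thus $P$ and $\Psi\Psi^*$ solve the same linear equation and agree at $s=0$, so they are equal.

The operator $G$ is periodic, and $\theta G(\kk)\theta^{-1}=-G(-\kk)$. Hence $\Psi(s,t+1)$, $\Psi(-s,-t)^\sharp$ and $\Psi(s+1,t)\alpha(t)^{-1}$ all solve the initial value problem defining $\Psi$, and so coincide with it. Finally, \eqref{eq:matching} gives $\alpha(t)=\Psi(-\frac12,t)^*\Psi(\frac12,t)$, whence
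\[
\alpha(t)^\sharp=\Psi(\tfrac12,-t)^*\Psi(-\tfrac12,-t)=\alpha(-t)^{-1}.\qedhere
\]
\end{proof}

A different choice of $\Xi_0$, even with a different $\eps$, only conjugates $\alpha(t)$ and leaves its eigenvalues unchanged.

\subsection{Kramers pairs}

We call $u\in U(m)$ a \emph{Kramers matrix} if $u^\sharp=u^{-1}$, and a logarithm $h$ a \emph{Kramers logarithm} if $h^\sharp=h$. The values of a TRS loop at $t=0$ and $t=1/2$ are Kramers matrices.

\begin{lemma}\label{lem:Kramers}
\leavevmode
\begin{enumerate}
\item A finite-dimensional Hilbert space with an antiunitary $K$ such that $K^2=-\Id$ has an orthonormal basis of the form $v_1,Kv_1,\dots,v_r,Kv_r$.
\item A Kramers matrix has even-dimensional eigenspaces and a Kramers logarithm. The trace of the latter can be shifted by any element of $4\pi\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For a unit vector $v$ we have $\langle Kv,v\rangle=\langle Kv,K^2v\rangle=-\langle Kv,v\rangle$, so $v\perp Kv$. The orthogonal complement of $\{v,Kv\}$ is $K$-invariant, and we continue there.

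(2) If $uv=\lambda v$, then $uJv=Ju^{-1}v=\lambda Jv$. So the eigenspaces are $J$-invariant, and have even dimension by (1). The logarithm with spectrum in $(-\pi,\pi]$ therefore commutes with $J$. For an eigenvector $v$ and $n\in\Z$, we may add to it $2\pi n$ times the projector onto the span of $v$ and $Jv$.
\end{proof}

\subsection{Patching logarithms}

The next lemma is the heart of the proof. It involves no symmetry.

\begin{lemma}\label{lem:patch}
Let $\alpha\colon[a,b]\to U(m)$ be continuous, and write $\det\alpha=\eu^{\iu\varphi}$ with $\varphi$ real and continuous. Let $h_a$ and $h_b$ be logarithms of $\alpha(a)$ and $\alpha(b)$ such that
\begin{equation}\label{eq:balance}
\tr h_b-\tr h_a=\varphi(b)-\varphi(a).
\end{equation}
Then one can construct a continuous $\beta\colon[0,1]\times[a,b]\to U(m)$ with
\[
\beta(0,t)=\Id,\qquad\beta(1,t)=\alpha(t),\qquad\beta(s,a)=\eu^{\iu sh_a},\qquad\beta(s,b)=\eu^{\iu sh_b}.
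\]
\end{lemma}

\begin{proof}
\emph{Step 1: local logarithms.} Choose $a=t_0<\dots<t_N=b$ so that $\|\alpha(t)-\alpha(t_j)\|<2/m$ on $[t_{j-1},t_j]$. The midpoint of the longest arc between consecutive eigenvalues of $\alpha(t_j)$ lies at distance at least $2\sin\frac{\pi}{2m}\ge\frac2m$ from these eigenvalues. So it is not an eigenvalue of $\alpha(t)$ for any $t\in[t_{j-1},t_j]$. Placing the branch cut there gives a continuous logarithm $H_j(t)$ on this interval, which is a function of $\alpha(t)$.

Put $H_0(t_0):=h_a$ and $H_{N+1}(t_N):=h_b$, and define the jumps
\[
D_j:=H_j(t_j)-H_{j+1}(t_j),\qquad 0\le j\le N.
\]
Both terms are logarithms of $\alpha(t_j)$, and at least one is a function of $\alpha(t_j)$. Hence they commute, and
\begin{equation}\label{eq:jump}
\eu^{\iu sH_j(t_j)}=\eu^{\iu sH_{j+1}(t_j)}\,\eu^{\iu sD_j},\qquad \eu^{\iu D_j}=\Id .
\end{equation}
On $[t_{j-1},t_j]$ the function $\tr H_j-\varphi$ is continuous with values in $2\pi\Z$, hence constant. By \eqref{eq:balance},
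\begin{equation}\label{eq:sum}
\sum_{j=0}^N\tr D_j=\tr h_a-\tr h_b+\sum_{j=1}^N\bigl(\varphi(t_j)-\varphi(t_{j-1})\bigr)=0 .
\end{equation}

\emph{Step 2: collecting the jumps.} Set
\[
B(s,t):=\eu^{\iu sH_j(t)}\,\eu^{\iu sD_{j-1}}\cdots\eu^{\iu sD_0}\qquad\text{for }t\in[t_{j-1},t_j].
\]
By \eqref{eq:jump} these definitions agree at the division points, so $B$ is continuous. Also by \eqref{eq:jump}, it has the required values at $s=0$, $s=1$ and $t=a$, while
\[
B(s,b)=\eu^{\iu sh_b}\,\ell(s),\qquad \ell(s):=\eu^{\iu sD_N}\cdots\eu^{\iu sD_0}.
\]

\emph{Step 3: cancelling the jumps.} Each $D_j$ has its eigenvalues in $2\pi\Z$. Diagonalizing them, we write $\ell$ as a finite ordered product
\[
\ell(s)=\prod_r\eu^{2\pi\iu sn_rQ_r},
\]
where $n_r\in\Z$ and $Q_r$ projects onto a unit vector $v_r$. By \eqref{eq:sum}, $\sum_rn_r=0$. Let $e_1$ be the first coordinate vector, and fix the phase of $v_r$ so that $\langle e_1,v_r\rangle\ge0$. Let $Q_r(t)$ be the projector onto the nonzero vector $(b-t)e_1+(t-a)v_r$, and put
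\[
L(s,t):=\prod_r\eu^{2\pi\iu sn_rQ_r(t)} .
\]
Then $L(0,t)=L(1,t)=\Id$ and $L(s,b)=\ell(s)$. At $t=a$ all the projectors coincide, so $L(s,a)=\Id$. Therefore
\begin{equation}\label{eq:beta}
\beta(s,t):=B(s,t)\,L(s,t)^{-1}
\end{equation}
has the four required properties.
\end{proof}

\begin{remark}
Let $Q_1,Q_2$ be the coordinate projectors of $\C^2$. The loop $\eu^{2\pi\iu t(Q_1-Q_2)}$, $t\in[0,1]$, has no continuous periodic logarithm. With $h_a=h_b=0$ and the single logarithm $2\pi t(Q_1-Q_2)$, Steps 2 and 3 contract it by
\[
\beta(s,t)=\eu^{2\pi\iu st(Q_1-Q_2)}\,\eu^{2\pi\iu sQ_2(t)}\,\eu^{-2\pi\iu sQ_1},
\]
where $Q_2(t)$ rotates from $Q_1$ to $Q_2$.
\end{remark}

\subsection{From continuous to analytic frames}\label{sec:smooth}

Let $\Xi$ be a continuous periodic frame. Take a Fej\'er mean $X$ of $\Xi$ with $\sup_\kk\|X(\kk)-\Xi(\kk)\|<1$, and put $Y:=PX$. Then $Y$ is real analytic and periodic. Each $Y(\kk)$ is injective, because $\|Y-\Xi\|=\|P(X-\Xi)\|<1$. Hence $Y(Y^*Y)^{-1/2}$ is a real analytic periodic frame. The Fej\'er kernel is real and even, so every step preserves the relation $\Xi(\kk)^\sharp=\Xi(-\kk)$ if it holds.

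It therefore suffices to prove Theorem~\ref{thm:main} for continuous frames.

\section{Bloch frames in $d=1$}\label{sec:d1}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Apply Lemma~\ref{lem:Kramers}(1) to $J$ on $\C^m$ and to $\theta$ on $\Ran P(0)$. The isometry $\Xi_0$ which maps the first basis to the second satisfies $\theta\,\Xi_0=\Xi_0J$, that is, $\Xi_0^\sharp=\Xi_0$. Proposition~\ref{prop:transport} now gives a TRS frame $\Psi$ and a single Kramers matrix $\alpha$. Choose a Kramers logarithm $h$ of $\alpha$ and set
\begin{equation}\label{eq:1d}
\Xi(s):=\Psi(s)\,\eu^{-\iu sh}.
\end{equation}
This frame is real analytic. It is periodic by \eqref{eq:matching}, and $\Xi(s)^\sharp=\Psi(-s)\eu^{\iu sh}=\Xi(-s)$.
\end{proof}

\section{Bloch frames in $d=2$}\label{sec:d2}

Section~\ref{sec:d1} provides a real analytic symmetric frame $\Xi_0(t)$ for $P(0,t)$. Proposition~\ref{prop:transport} then provides $\Psi$ and the TRS loop $\alpha$.

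For any TRS loop $\alpha$, we denote by $\varphi\colon\R\to\R$ a continuous argument of $\det\alpha$. Since $\det\alpha$ is even, $\varphi(t)-\varphi(-t)$ lies in $2\pi\Z$. It is continuous and vanishes at $t=0$, so $\varphi$ is even.

\subsection{The Graf--Porta index}

Call a tuple in $U(1)^m$ \emph{paired} if each of its values occurs an even number of times. The eigenvalues of $\alpha(0)$ and of $\alpha(1/2)$ are paired, by Lemma~\ref{lem:Kramers}.

\begin{definition}[\cite{GP}; see {\cite[Sec.~5.2]{CMT}}]\label{def:GP}
Follow a continuous labelling of the eigenvalues of $\alpha(t)$ from $t=0$ to $t=1/2$. Then return to the initial tuple along a path of paired tuples. The index $\I(\alpha)$ is the parity of the winding number of the product of the entries along this closed path.
\end{definition}

The index depends only on eigenvalues, so $\I$ does not depend on $\Xi_0$ or on $\eps$.

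For a paired tuple, let $p$ be the product of its values, each counted with half its multiplicity. Then $p=\exp(\frac\iu2\sum_a\arg\lambda_a)$ for any branch of the argument. Choosing a branch whose cut avoids a given tuple shows that $p$ is continuous on paired tuples. In the same way $p(u)$, computed from the eigenvalues of $u$, is continuous on Kramers matrices. Clearly $p(u)^2=\det u$. Moreover $p(u)=\eu^{\iu\tr h/2}$ for every Kramers logarithm $h$, since the eigenspaces of $h$ are $J$-invariant and hence even-dimensional.

\begin{proposition}\label{prop:index}
Every TRS loop satisfies
\begin{equation}\label{eq:index}
(-1)^{\I(\alpha)}=\eu^{\iu(\varphi(1/2)-\varphi(0))/2}\,\frac{p(\alpha(0))}{p(\alpha(1/2))}.
\end{equation}
Consequently $\I(\alpha)$ is constant along homotopies of TRS loops. Moreover, for any Kramers logarithms $h_0$ of $\alpha(0)$ and $h_{1/2}$ of $\alpha(1/2)$, it is the parity of the integer
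\begin{equation}\label{eq:n}
n:=\frac1{2\pi}\bigl(\varphi(1/2)-\varphi(0)-\tr h_{1/2}+\tr h_0\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Follow a continuous square root of the product along the closed path of Definition~\ref{def:GP}. After one turn it is multiplied by $(-1)^{\I(\alpha)}$. On the outward leg it is multiplied by $\eu^{\iu(\varphi(1/2)-\varphi(0))/2}$. On the return leg $p$ is such a square root, so the factor there is $p(\alpha(0))/p(\alpha(1/2))$. This proves \eqref{eq:index}. Its right-hand side varies continuously along a homotopy, and equals $\eu^{\iu\pi n}$.
\end{proof}

\subsection{Construction of the frames}

Apply Lemma~\ref{lem:patch} to the matching matrices on an interval $[a,b]$, with logarithms satisfying \eqref{eq:balance}, and set
\begin{equation}\label{eq:frame}
\Xi(s,t):=\Psi(s,t)\,\beta(s,t)^{-1}.
\end{equation}
By \eqref{eq:matching} we have $\Xi(1,t)=\Xi(0,t)$. So $\Xi$ extends to a continuous frame on the strip $\R\times[a,b]$, periodic in $s$. On the two edges it has the form \eqref{eq:1d}:
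\begin{equation}\label{eq:edges}
\Xi(s,c)=\Psi(s,c)\,\eu^{-\iu sh_c},\qquad s\in\R,\quad c\in\{a,b\}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
Take $[a,b]=[-\frac12,\frac12]$, and let $h_a=h_b$ be any logarithm of $\alpha(\frac12)$. Condition \eqref{eq:balance} holds because $\varphi$ is even. The two edge values \eqref{eq:edges} coincide, so $\Xi$ extends periodically in $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2a)]
Take $[a,b]=[0,\frac12]$, and choose Kramers logarithms $h_0$ and $h_{1/2}$. The integer $n$ in \eqref{eq:n} is even, so by Lemma~\ref{lem:Kramers}(2) we may adjust $h_{1/2}$ to make it zero. This is condition \eqref{eq:balance}. By \eqref{eq:edges} and the symmetries of $\Psi$,
\[
\Xi(s,c)^\sharp=\Psi(-s,-c)\,\eu^{\iu sh_c}=\Xi(-s,c),\qquad c\in\{0,\tfrac12\}.
\]
For $t\in[-\frac12,0]$ define $\Xi(s,t):=\Xi(-s,-t)^\sharp$. The case $c=0$ shows that the two definitions agree at $t=0$. The case $c=\frac12$ shows that $\Xi(s,-\frac12)=\Xi(s,\frac12)$. The periodic extension in $t$ is therefore a continuous symmetric frame.
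\end{proof}

\subsection{The obstruction}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2b)]
Let $\Xi$ be a continuous symmetric frame. The unitary matrix $g:=\Xi^*\Psi$ is periodic in $t$, and satisfies $g(\kk)^\sharp=g(-\kk)$ and $g(s+1,t)=g(s,t)\alpha(t)$. Hence
\begin{equation}\label{eq:alphas}
\alpha_s(t):=g(-s,t)^{-1}g(s,t),\qquad 0\le s\le\tfrac12,
\end{equation}
is a homotopy of TRS loops from $\Id$ to $\alpha$. By Proposition~\ref{prop:index}, $\I(\alpha)=\I(\Id)=0$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Further properties of the $\Z_2$ index}\label{sec:more}

\subsection{Homotopy classes of TRS loops}

\begin{proof}[Proof of Theorem~\ref{thm:homotopy}]
Homotopic loops have the same index by Proposition~\ref{prop:index}. For the converse, note that a path on $[0,\frac12]$ with Kramers endpoints extends uniquely to a TRS loop, and that homotopies of such paths extend likewise.

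Given $\alpha$, choose Kramers logarithms for which the integer \eqref{eq:n} is $0$ or $1$. Let $\omega_n(t):=\eu^{4\pi\iu ntQ}$ on $[0,\frac12]$, where $Q$ projects onto $e_1$. The path $\alpha\,\omega_n^{-1}$ has the same endpoints as $\alpha$ and satisfies \eqref{eq:balance}. Let $\beta$ be the map which Lemma~\ref{lem:patch} associates with it. Then $\beta(s,t)\,\omega_n(t)$ deforms $\omega_n$ into $\alpha$, and its endpoints $\eu^{\iu sh_0}$ and $\eu^{\iu sh_{1/2}}$ are Kramers matrices. So $\alpha$ is homotopic to a loop which depends only on $\I(\alpha)$.
\end{proof}

\subsection{Comparison with the other indices}

\begin{lemma}\label{lem:factor}
\leavevmode
\begin{enumerate}
\item If $\gamma\in U(m)$, then $u=(\gamma^\sharp)^{-1}\gamma$ is a Kramers matrix and $p(u)=\det\gamma$.
\item Let $\gamma\colon\R\to U(m)$ be continuous and $1$-periodic, and let $\alpha(t)=(\gamma(-t)^\sharp)^{-1}\gamma(t)$. Then $\I(\alpha)$ is the parity of the winding number of $\det\gamma$.
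\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $u^\sharp=\gamma^{-1}\gamma^\sharp=u^{-1}$ and $\det u=(\det\gamma)^2$. Thus $p(u)/\det\gamma=\pm1$. This ratio is continuous on the connected group $U(m)$, and equals $1$ at the identity.

(2) Let $\psi$ be a continuous argument of $\det\gamma$. We may take $\varphi(t)=\psi(t)+\psi(-t)$. By (1), the right-hand side of \eqref{eq:index} is then $\eu^{-\iu(\psi(1/2)-\psi(-1/2))/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:indices}]
\emph{The invariant $\delta$} \cite{FMP}. Let $R=[0,\frac12]\times[-\frac12,\frac12]$. Take a continuous frame $\Phi$ on $\partial R$ which has the same values on the two horizontal edges and satisfies $\Phi(s,t)^\sharp=\Phi(s,-t)$ on the vertical ones. By definition, $\delta$ is the parity of the winding number of $\det(\Phi^*\Psi')$ along $\partial R$, where $\Psi'$ is a continuous frame on $R$. We may take $\Psi'=\Psi$, because $\det(\Psi^*\Psi')$ is defined on all of $R$ and does not wind.

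The contributions of the horizontal edges cancel. On a vertical edge, $\gamma(t):=\Phi(s,t)^*\Psi(s,t)$ satisfies
\[
(\gamma(-t)^\sharp)^{-1}\gamma(t)=\Psi(-s,t)^*\Psi(s,t).
\]
This equals $\Id$ for $s=0$ and $\alpha(t)$ for $s=\frac12$. Lemma~\ref{lem:factor}(2) gives $\delta=\I$.

\emph{The invariant $\xi$} (\cite{Prodan}, in the form of \cite[Sec.~6.4]{CMT}). For $c\in\{0,\frac12\}$, let $\Phi_c=\Phi_c^\sharp$ be an orthonormal basis of $\Ran P(\frac12,c)$. Let $\widehat\gamma_c:=\Psi(-\frac12,c)^*\Phi_c$ be the matrix of parallel transport over half a period. By definition,
\[
(-1)^\xi=\frac{\eu^{\iu\varphi(0)/2}}{\det\widehat\gamma_0}\;\frac{\eu^{\iu\varphi(1/2)/2}}{\det\widehat\gamma_{1/2}} .
\]
The matrix $\gamma:=\Phi_c^*\Psi(\frac12,c)$ satisfies $(\gamma^\sharp)^{-1}=\widehat\gamma_c$ and $\widehat\gamma_c\,\gamma=\alpha(c)$. So $\det\widehat\gamma_c=\det\gamma=p(\alpha(c))$ by Lemma~\ref{lem:factor}(1). Each of the two fractions is therefore $\pm1$, and their product equals \eqref{eq:index}.

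\emph{The Fu--Kane formula} \cite[Eqn.~(A8)]{FK}. Put $A_j:=-\iu\tr(\Psi^*\partial_j\Psi)$. From $(\partial_jP)\Psi=(\Id-P)\partial_j\Psi$ and cyclicity of the trace we get $\F=\partial_1A_2-\partial_2A_1$. Since $PGP=0$, we have $\Psi^*\partial_1\Psi=0$. By \eqref{eq:matching},
\begin{equation}\label{eq:curv}
\int_0^1\F(s,t)\,\di s=A_2(1,t)-A_2(0,t)=-\iu\tr\bigl(\alpha(t)^*\alpha'(t)\bigr)=\varphi'(t).
\end{equation}
Next let $\Xi$ be a $C^1$ symmetric frame on $\Gamma_c$, and set $g(s):=\Xi(s)^*\Psi(s,c)$. Then $g(s)^\sharp=g(-s)$ and $\alpha(c)=(g(\frac12)^\sharp)^{-1}g(\frac12)$. By Lemma~\ref{lem:factor}(1), $\det g(0)=1$ and $\det g(\frac12)=p(\alpha(c))$. Thus $\det g=\eu^{\iu\psi}$ with $\psi$ continuous and odd. As $\Xi=\Psi g^{-1}$, we have $\A=-\psi'(s)\,\di s$, and hence
\begin{equation}\label{eq:conn}
p(\alpha(c))=\eu^{\iu\psi(1/2)}=\exp\Bigl(-\frac\iu2\oint_{\Gamma_c}\A\Bigr).
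\end{equation}
Substituting \eqref{eq:curv} and \eqref{eq:conn} into \eqref{eq:index} gives \eqref{eq:FK}.
\end{proof}

\end{document}
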